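\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bH{\mathbb{H}}
\def\bB{\mathbb{B}}
\def\bW{\mathbb{W}}
\def\bE{\mathbb{E}}
\def\fH{\mathfrak{H}}
\def\tH{\widetilde{\mathfrak{H}}}
\def\oH{\mathring{\mathfrak{H}}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\sD{\mathsf{D}}
\def\sfs{\mathsf{s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

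\begin{document}

\title[Trace theorem on arbitrary domains]{Trace theorem for weighted parabolic Sobolev spaces on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the weighted parabolic Sobolev spaces $\tH^\gamma_{p,\theta}$ on a domain admit a lateral trace theorem, with a Slobodeckij type trace space, a linear extension operator, and $\fH^\gamma_{p,\theta}\cap\tH^\gamma_{p,\theta}$ as the kernel, if and only if the domain satisfies a weighted Hardy inequality.
All real $\gamma$ and $\theta$, mixed norms, and Muckenhoupt weights in time are allowed.
Among domains with Ahlfors regular boundary, we characterize those for which the trace theorem holds with the usual parabolic Slobodeckij space.
As an application, on every bounded domain, unique solvability in these spaces with zero boundary values implies unique solvability with non-zero ones.
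\end{abstract}

\maketitle

\section{Introduction}

We determine the domains on which weighted parabolic Sobolev spaces of Krylov type have a lateral trace theory.
Krylov \cite{Kr} introduced the spaces $H^\gamma_{p,\theta}(\Omega)$ on a half space for the study of stochastic partial differential equations, and Lototsky \cite{Lo} carried them over to general domains $\Omega\subset\bR^n$.
For an integer $\gamma\ge0$, they are defined by the conditions
\[
\int_\Omega|\rho^{|\alpha|}D^\alpha f|^p\rho^{\theta-n}\,dx<\infty,\quad |\alpha|\le\gamma,\qquad \rho(x)=\dist(x,\partial\Omega).
\]
The associated parabolic spaces $\fH^\gamma_{p,\theta}$ encode the zero Dirichlet condition.
To allow other boundary values, D.~Kim, K.-H.~Kim, and Woo \cite{KKW} introduced the spaces $\tH^\gamma_{p,\theta}$.
Their main result \cite[Theorem 2.8]{KKW} assumes that $\Omega$ is a half space or a bounded Lipschitz domain, $\gamma\ge1$, and $n-1<\theta<n-1+p$.
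It states that the lateral trace maps $\tH^\gamma_{p,\theta}$ boundedly onto $W_p^{\sfs/2,\sfs}$, where $\sfs=(n-1+p-\theta)/p$, and has a bounded right inverse.
They also show that functions with zero trace belong to $\fH^\gamma_{p,\theta}$, which is what reduces a non-zero boundary value problem to a zero one.
The zero boundary value problem, however, has been solved on far rougher domains; see \cite{Ki14,Se}.

Our main result, Theorem \ref{main}, has no assumption on $\Omega$, $\gamma$, or $\theta$.
It shows that a trace theorem with this kernel holds exactly when $\Omega$ satisfies the Hardy inequality \eqref{hardy}.
The trace is the limit of local averages along chains of Whitney cubes.
The trace space is defined by a double integral in space and by differences in time, with respect to boundary measures which we construct.
For instance, the theorem applies to every domain when $\theta<p$, and to every simply connected planar domain when $\theta<1+p$.
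Our second result, Theorem \ref{regular}, concerns boundaries that are Ahlfors regular of any dimension $d<n$.
It gives a necessary and sufficient condition for the trace theorem to hold with the usual space $W_p^{\sfs/2,\sfs}$.
Uniform domains satisfy this condition, so the theorem of \cite{KKW} extends to fractal and lower dimensional boundaries and to all $\gamma\in\bR$.
Both results hold for mixed norms with Muckenhoupt weights in time.
Finally, we observe that unique solvability in $\fH^\gamma_{p,\theta}$ itself forces the Hardy inequality.
Hence, on a bounded domain, every such solvability result extends to non-zero boundary data with no further hypothesis (Theorem \ref{bvp}).

The proofs use no coordinates near the boundary.
Modulo $\fH^\gamma_{p,\theta}$, a function is determined by its averages over Whitney cubes, and this removes $\gamma$ from the problem.
The Hardy inequality becomes an isoperimetric inequality for the cubes.
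From it we obtain a flow, and then a Markov chain whose transition operator is a strict contraction on a weighted $\ell_p$ space.
The laws of this chain are the boundary measures.

Mixed-norm trace theorems with power weights were proved by Lindemulder \cite{Li} and by Lindemulder and Veraar \cite{LV}.
The closest later work known to us is that of Denk and Roodenburg \cite{DR}, who treat half spaces and bounded $C^{1,\kappa}$ domains, $0\le\kappa<1$.
For second-order problems and traces of order less than one, their spaces correspond to integers $\gamma\ge2$.
They also treat traces of higher order, which lie outside the scale considered here.
For functions independent of time, see \cite{Ki07} for Lipschitz domains, and \cite{JW,Ma,DFM,BMP} for Ahlfors regular boundaries under various assumptions on the domain.
Shvartsman \cite{Sh} described the traces of $W^1_p(\Omega)$ on arbitrary domains for $p>n$.
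We are not aware of an earlier description of the traces under the Hardy inequality alone, even in the time-independent case with $p\ne2$.

Several ideas come from elsewhere.
Treating traces and extensions through averages on a graph of cubes is standard; see \cite{JW,BP,KSW}.
Lemma \ref{admreg} follows this line of argument.
Hardy and Cheeger constants of graphs are compared in \cite{DKP}, and the passage from an isoperimetric inequality to a flow goes back to \cite{BW,BS}.
Gournay \cite{Go} used random walks to define boundary values of functions of finite $p$-energy on graphs.
For $p=2$, double integral formulas on an ideal boundary are due to Doob \cite{Do}.

Two limitations should be stated.
The measures in Theorem \ref{main} are obtained from the Hahn--Banach theorem and are not explicit in general.
Also, when the Hardy inequality fails, $\fH^\gamma_{p,\theta}\cap\tH^\gamma_{p,\theta}$ is not closed in $\tH^\gamma_{p,\theta}$, and we do not describe the quotient by its closure.

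Section \ref{setting} contains the definitions and the main theorems, and Section \ref{pre} the reduction to Whitney averages.
The trace and extension operators are constructed in Sections \ref{trace} and \ref{exten} for an abstract family of measures.
We prove the two theorems in Sections \ref{proofmain} and \ref{proofreg}, and turn to boundary value problems in Section \ref{app}.

All functions are real-valued, and $B_r(x)$ is the open ball of radius $r$ centered at $x$.
The letter $N$ denotes constants independent of the functions being estimated, and $a\simeq b$ means $N^{-1}a\le b\le Na$.

\section{Function spaces and main results}\label{setting}

Throughout, $\Omega\subset\bR^n$ is a domain with $\partial\Omega\ne\emptyset$, and
\[
p,q\in(1,\infty),\quad \gamma,\theta\in\bR,\quad I=(-\infty,T),\quad T\in(-\infty,\infty].
\]
We fix a Muckenhoupt weight $w\in A_q(\bR)$.
For a Banach space $X$ we write $L_{q,w}(X)=L_q(I,w\,dt;X)$, and simply $L_{q,w}$ if $X=\bR$.

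Take a smooth partition of unity $\{\zeta_k\}_{k\in\bZ}$ on $\Omega$ such that $|D^m\zeta_k|\le N(m)e^{mk}$ and $\rho\simeq e^{-k}$ on the support of $\zeta_k$.
With $H^\gamma_p$ the Bessel potential space on $\bR^n$, the spaces $H^\gamma_{p,\theta}$ and $\widetilde H^\gamma_{p,\theta}$ consist of the distributions on $\Omega$ for which, respectively,
\begin{align*}
\|f\|^p_{H^\gamma_{p,\theta}}&=\sum_{k\in\bZ}e^{k\theta}\|\zeta_{-k}(e^k\cdot)f(e^k\cdot)\|^p_{H^\gamma_p},\\
\|f\|_{\widetilde H^\gamma_{p,\theta}}&=\|f\|_{H^{\gamma-1}_{p,\theta}}+\|Df\|_{H^{\gamma-1}_{p,\theta}}
\end{align*}
are finite.
Thus $\widetilde H^1_{p,\theta}$ is the first order Sobolev space with the weight $\rho^{\theta-n}$.
The following facts hold on every domain; see \cite{Lo} and \cite[Proposition 2.4]{KKW}.

\begin{proposition}\label{basic}
\begin{enumerate}
\item $H^\gamma_{p,\theta}$ is a Banach space in which $C_0^\infty(\Omega)$ is dense, and it decreases as $\gamma$ increases.
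\item For integers $m\ge0$, $\|f\|^p_{H^m_{p,\theta}}\simeq\sum_{|\alpha|\le m}\int_\Omega|\rho^{|\alpha|}D^\alpha f|^p\rho^{\theta-n}\,dx$.
\item For every distribution $f$, $\|f\|_{H^\gamma_{p,\theta}}\simeq\|f\|_{H^{\gamma-1}_{p,\theta}}+\|Df\|_{H^{\gamma-1}_{p,\theta+p}}$.
\item The dual of $H^\gamma_{p,\theta}$ is $H^{-\gamma}_{p',\theta'}$, where $1/p+1/p'=1$ and $\theta/p+\theta'/p'=n$.
\item If $\rho^{|\alpha|}|D^\alpha\chi|\le N_\alpha$ for all $\alpha$, then multiplication by $\chi$ is bounded on $H^\gamma_{p,\theta}$, with norm controlled by finitely many $N_\alpha$.
\item If $\rho\le r$ on the support of $f$, then $\|f\|_{H^\gamma_{p,\theta+p}}\le Nr\|f\|_{H^\gamma_{p,\theta}}$.
\end{enumerate}
\end{proposition}

\begin{definition}
Put $\bH^\gamma_{p,\theta}=L_{q,w}(H^\gamma_{p,\theta})$.
The Banach spaces $\fH^\gamma_{p,\theta}$ and $\tH^\gamma_{p,\theta}$ are defined by the norms
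\begin{align*}
\|u\|_{\fH^\gamma_{p,\theta}}&=\|u\|_{\bH^\gamma_{p,\theta-p}}+\|u_t\|_{\bH^{\gamma-2}_{p,\theta+p}},\\
\|u\|_{\tH^\gamma_{p,\theta}}&=\|u\|_{L_{q,w}(\widetilde H^\gamma_{p,\theta})}+\|u_t\|_{\bH^{\gamma-2}_{p,\theta+p}},
\end{align*}
where $u_t$ is the distributional derivative.
We set $\oH^\gamma_{p,\theta}=\fH^\gamma_{p,\theta}\cap\tH^\gamma_{p,\theta}$.
\end{definition}

For $q=p$ and $w=1$ these are the spaces of \cite{KKW}.
If $\Omega$ is bounded, then $\oH^\gamma_{p,\theta}=\fH^\gamma_{p,\theta}$.

Let $\cW$ be the Whitney decomposition of $\Omega$ from \cite[Chapter VI]{St}.
It consists of closed dyadic cubes with $\diam Q\le\dist(Q,\partial\Omega)\le4\diam Q$.
We denote by $x_Q$ the center of $Q$, by $\ell_Q$ its side length, and by $\cW_k$ the set of cubes with $\ell_Q=2^{-k}$.
We write $Q\sim Q'$ if $Q\cap Q'\neq\emptyset$, which includes the case $Q=Q'$.
Then $\ell_Q\le4\ell_{Q'}$, and each cube has at most $12^n$ such neighbors.
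Fix $0\le\eta\in C_0^\infty((-1/4,1/4)^n)$ with integral one.
The averages of a distribution $f$ are
\[
f_Q=(f,\eta_Q),\qquad \eta_Q(x)=\ell_Q^{-n}\eta\big((x-x_Q)/\ell_Q\big).
\]

\begin{definition}\label{system}
A \emph{boundary system} is a measurable space $\Gamma$ together with probability measures $\omega_Q$, $Q\in\cW$, on $\Gamma\cup\{\dagger\}$, such that $\omega_Q=\delta_\dagger$ if $\ell_Q>1$.
Here $\dagger$ is an extra point, at which every function on $\Gamma$ is given the value $0$.
Put
\[
\nu_k=\sum_{Q\in\cW_k}\ell_Q^{\theta-p}\omega_Q,\qquad \nu=\sum_{k\ge0}2^{-kp}\nu_k,\qquad J=\sum_{Q\sim Q'}\ell_Q^{\theta-p}\,\omega_Q\otimes\omega_{Q'}.
\]
Let $\cB$ be the Banach space of functions on $\Gamma$, identified $\nu$-a.e., with
\[
\|g\|_\cB^p=\int|g|^p\,d\nu+\iint|g(\xi)-g(\xi')|^p\,J(d\xi,d\xi')<\infty.
\]
For $g\in L_{q,w}(\cB)$ set
\begin{equation}\label{timenorm}
[g](t)=\bigg(\sum_{k\ge0}\Big(4^k\int_0^{4^{-k}}\|g(t)-g(t-h)\|_{L_p(\nu_k)}\,dh\Big)^p\bigg)^{1/p}.
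\end{equation}
The space $\bB$ is defined by the norm $\|g\|_\bB=\|g\|_{L_{q,w}(\cB)}+\|[g]\|_{L_{q,w}}$.
\end{definition}

On a general domain, a function may have different limits at one boundary point, as it does along a slit.
We therefore use the following boundary.
A \emph{chain} is a sequence $\xi=(Q_0,Q_1,\dots)$ in $\cW$ with $Q_j\sim Q_{j+1}$ and $\sum_j\ell_{Q_j}<\infty$.
It has an end point $\pi(\xi)=\lim_jx_{Q_j}\in\partial\Omega$.
Let $\Gamma_\Omega$ be the set of chains.
A subset $A$ is declared measurable if it is Borel in the product topology and
\[
(Q_0,Q_1,\dots)\in A\iff(Q_1,Q_2,\dots)\in A.
\]
Thus measurable functions do not depend on the beginning of a chain.

\begin{theorem}[Trace theorem]\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] For all $f\in C_0^\infty(\Omega)$,
\begin{equation}\label{hardy}
\int_\Omega|f|^p\rho^{\theta-n-p}\,dx\le N\int_\Omega\big(|f|^p+|Df|^p\big)\rho^{\theta-n}\,dx.
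\end{equation}
\item[(b)] There are $r_0\in(0,1]$ and $K\ge1$ such that, for every finite family $\cF$ of Whitney cubes of side at most $r_0$,
\begin{equation}\label{iso}
\sum_{Q\in\cF}\ell_Q^{\theta-p}\le K\sum_{Q\in\partial\cF}\ell_Q^{\theta-p}.
\end{equation}
Here $\partial\cF$ is the set of cubes in $\cF$ having a neighbor outside $\cF$.
\item[(c)] $\oH^\gamma_{p,\theta}$ is the kernel of some bounded linear operator from $\tH^\gamma_{p,\theta}$ into a normed space.
\item[(d)] There is a boundary system on $\Gamma_\Omega$ with the following properties.
For $u\in\tH^\gamma_{p,\theta}$ and a.e.\ $t$, the limit
\[
\cT u(t,\xi)=\lim_{j\to\infty}u(t)_{Q_j}
\]
exists for $\nu$-a.e.\ chain $\xi=(Q_j)$.
The operator $\cT:\tH^\gamma_{p,\theta}\to\bB$ is bounded, its kernel is $\oH^\gamma_{p,\theta}$, and it has a bounded linear right inverse $\cS$.
\end{enumerate}
In this case the measures $\omega_Q$ can be chosen to depend only on $\Omega$ and $\theta-p$.
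The operator $\cS$ does not depend on $\gamma,q,w$, and $\cS g=0$ for $t<t_0$ whenever $g=0$ for $t<t_0$.
The norms of $\cT$ and $\cS$ are bounded in terms of $n,p,q,\theta,\gamma,[w]_{A_q},K,r_0$.

If, in addition, $C(\overline\Omega)\cap\widetilde H^1_{p,\theta}$ is dense in $\widetilde H^1_{p,\theta}$, then the traces are functions of $\pi(\xi)$, and one can replace $\Gamma_\Omega$ by $\partial\Omega$ and $\omega_Q$ by its image under $\pi$.
\end{theorem}

Clearly $\cT u(t,\xi)=u(t,\pi(\xi))$ if $u(t)\in C(\overline\Omega)$.

\begin{remark}\label{examples}
Let $0\le\lambda\le n-1$, and suppose that the $\lambda$-dimensional Hausdorff content of $\partial\Omega\cap B_{2\rho(x)}(x)$ is at least $c\rho(x)^\lambda$ for all $x\in\Omega$, with $c>0$.
Then \eqref{hardy} holds for all $\theta<\lambda+p$, even without $|f|^p$ on the right \cite[Theorem 1.2]{Le}.
Every domain qualifies with $\lambda=0$, and every simply connected planar domain with $\lambda=1$.
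For a planar Jordan domain and $\theta=2$, the density assumption also holds \cite{Lw}.
So in that case we obtain a trace theorem on $\partial\Omega$ itself for every $p\in(1,\infty)$.
\end{remark}

Next we ask when the trace space is the familiar one.
Let $0\le d<n$, let $\sigma$ be the $d$-dimensional Hausdorff measure on $\partial\Omega$, and put $\Delta_r(\xi)=\partial\Omega\cap B_r(\xi)$.
We call $\partial\Omega$ \emph{$d$-regular} if $\sigma(\Delta_r(\xi))\simeq r^d$ for $\xi\in\partial\Omega$ and $0<r\le1$.
For $0<\sfs<1$, the space $W^\sfs_p=W^\sfs_p(\partial\Omega)$ has the norm given by
\[
\|g\|^p_{W_p^\sfs}=\int|g|^p\,d\sigma+\iint_{0<|\xi-\xi'|<1}\frac{|g(\xi)-g(\xi')|^p}{|\xi-\xi'|^{d+\sfs p}}\,\sigma(d\xi)\,\sigma(d\xi').
\]
We define $\bW^\sfs$ in the same way as $\bB$, with $W^\sfs_p$ in place of $\cB$ and $2^{k\sfs p}\sigma$ in place of $\nu_k$.

\begin{remark}\label{slob}
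If $q=p$ and $w=1$, then $\bW^\sfs=W_p^{\sfs/2,\sfs}(I\times\partial\Omega)$, that is,
\[
\|g\|^p_{\bW^\sfs}\simeq\int_I\|g(t)\|^p_{W^\sfs_p}\,dt+\int_I\int_I\frac{\|g(t)-g(t')\|^p_{L_p(\sigma)}}{|t-t'|^{1+\sfs p/2}}\,dt\,dt'.
\]
To see this, write $\|\cdot\|=\|\cdot\|_{L_p(\sigma)}$ and $\varphi_r(t)=r^{-1}\int_0^r\|g(t)-g(t-h)\|\,dh$.
For $h\le r/2$, inserting $g(t-y)$ and averaging over $y\in(r/2,r)$ gives $\|g(t)-g(t-h)\|\le2\varphi_r(t)+2\varphi_r(t-h)$.
We split a step $h\le r$ into two halves and use H\"older's inequality to get
\[
\int_I\varphi_r^p\,dt\le\frac1r\int_0^r\int_I\|g(t)-g(t-h)\|^p\,dt\,dh\le8^p\int_I\varphi_r^p\,dt.
\]
Now take $r=4^{-k}$, multiply by $2^{k\sfs p}$, and sum over $k\ge0$.
The region $|t-t'|>1$ is controlled by the $L_p$ norm.
For general $q$ and $w$, the norm of $\bW^\sfs$ is a one-sided version of the norm by differences of the Triebel--Lizorkin intersection spaces in \cite{Li,DR}.
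\end{remark}

For $\Lambda\ge1$, we write $Q\approx_\Lambda Q'$ if $\max\{\ell_Q,\ell_{Q'},|x_Q-x_{Q'}|\}\le\Lambda\min\{\ell_Q,\ell_{Q'}\}$.
Such cubes are close in $\bR^n$, but may be far apart within $\Omega$.
Consider the following two conditions.
\begin{enumerate}
\item[(C)] There is $\delta\in(0,1)$ such that every ball $B_r(\xi)$ with $\xi\in\partial\Omega$ and $r\le1$ contains a point $x\in\Omega$ with $\rho(x)\ge\delta r$.
\item[(P)] For every $\Lambda\ge1$ there is $N_\Lambda$ such that
\[
\sum_{Q\approx_\Lambda Q'}\ell_Q^{\theta-p}|f_Q-f_{Q'}|^p\le N_\Lambda\|f\|^p_{\widetilde H^1_{p,\theta}}\quad\text{for all }f\in\widetilde H^1_{p,\theta}.
\]
\end{enumerate}
The first is the corkscrew condition.
The second is an averaged form of the Harnack chain condition.
Below, $C_0^\infty(\overline{I\times\Omega})$ is the set of restrictions of functions in $C_0^\infty(\bR^{n+1})$.

\begin{theorem}[Ahlfors regular boundaries]\label{regular}
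Let $\partial\Omega$ be $d$-regular, $d<\theta<d+p$, and $\sfs=(d+p-\theta)/p$.
The following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ satisfies {\rm(C)} and {\rm(P)}.
\item[(b)] $C_0^\infty(\overline{I\times\Omega})$ is dense in $\tH^\gamma_{p,\theta}$, and the restriction to $I\times\partial\Omega$ extends to a bounded operator $\cT:\tH^\gamma_{p,\theta}\to\bW^\sfs$ with kernel $\oH^\gamma_{p,\theta}$.
\end{enumerate}
In this case $\cT u(t)=u(t)|_{\partial\Omega}$ whenever $u(t)\in C(\overline\Omega)$.
Moreover, $\cT$ has a bounded linear right inverse $\cS$, independent of $\gamma,q,w$, such that $\cS g=0$ for $t<t_0$ whenever $g=0$ for $t<t_0$.
\end{theorem}

Recall that $\Omega$ is \emph{uniform} if any $x,y\in\Omega$ are joined by a curve in $\Omega$ of length at most $N|x-y|$, each point $z$ of which is within arc length $N\rho(z)$ of one of the ends.
Half spaces, bounded Lipschitz domains, and the von Koch snowflake domain are uniform.

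\begin{corollary}\label{cor}
Let $\partial\Omega$ be $d$-regular and $d<\theta<d+p$.
\begin{enumerate}
\item If $\Omega$ is uniform, then all conclusions of Theorem \ref{regular} hold.
\item If $\theta=n$ and $d>0$, they hold if and only if $\Omega$ is a $W^1_p$-extension domain.
\end{enumerate}
\end{corollary}

By Remark \ref{slob}, part (1) with $d=n-1$, $q=p$, $w=1$, and $\gamma\ge1$ contains \cite[Theorem 2.8]{KKW}.

\section{Preliminaries}\label{pre}

For a sequence $a=(a_Q)_{Q\in\cW}$ and $\vartheta\in\bR$, put
\[
|a|_\vartheta=\Big(\sum_Q\ell_Q^\vartheta|a_Q|^p\Big)^{1/p},\qquad(\nabla a)_Q=\max_{Q'\sim Q}|a_Q-a_{Q'}|.
\]
Define $\nabla_\Lambda a$ in the same way with $\approx_\Lambda$ in place of $\sim$.
In both cases a cube has boundedly many neighbors, all of comparable size.
Hence $|\nabla a|_\vartheta+|\nabla_\Lambda a|_\vartheta\le N|a|_\vartheta$.
Let $\sD$ be the space of sequences with
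\[
\|a\|_\sD=|a|_\theta+|\nabla a|_{\theta-p}<\infty.
\]
Note that
\begin{equation}\label{small}
\|a\|_\sD\le N|a|_{\theta-p}\quad\text{and}\quad|a|_{\theta+p}\le|a|_\theta\qquad\text{if }a_Q=0\text{ for }\ell_Q>1.
\end{equation}

Let $Q^*$ be the open cube with center $x_Q$ and side $9\ell_Q/8$.
These cubes have bounded overlap, $\rho\simeq\ell_Q$ on $Q^*$, and $Q^*$ meets $Q'$ only if $Q\sim Q'$.
We call $\{\varphi_Q\}$ a \emph{bounded family} if $\varphi_Q\in C_0^\infty(Q^*)$ and $|D^\alpha\varphi_Q|\le N_\alpha\ell_Q^{-|\alpha|}$ for all $\alpha$.
Fix a bounded family $\{\phi_Q\}$ with $\sum_Q\phi_Q=1$ on $\Omega$, and define
\[
Rf=(f_Q)_{Q\in\cW},\qquad Ea=\sum_Qa_Q\phi_Q.
\]
For $Q'\ne Q$, the cube $(Q')^*$ penetrates $Q$ to a depth of at most $\ell_Q/4$.
So $\phi_Q=1$ on the support of $\eta_Q$, and $REa=a$.

\begin{lemma}\label{div}
If $\varphi\in C_0^\infty(Q^*)$ has integral zero, then $\varphi=\dv F$ for some $F\in C_0^\infty(Q^*)^n$ such that, for all $m\ge0$ and $1\le r\le\infty$,
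\[
\sum_{|\alpha|\le m}\ell_Q^{|\alpha|}\|D^\alpha F\|_{L_r}\le N(n,m)\,\ell_Q\sum_{|\alpha|\le m}\ell_Q^{|\alpha|}\|D^\alpha\varphi\|_{L_r}.
\]
\end{lemma}

\begin{proof}
By scaling, let $Q^*=(0,1)^n$.
Fix $\beta\in C_0^\infty(0,1)$ with integral one, and set $\varphi_0=\varphi$ and
\[
\varphi_j(x)=\beta(x_1)\cdots\beta(x_j)\int_{\bR^j}\varphi(y,x_{j+1},\dots,x_n)\,dy.
\]
Then $\varphi_n=0$, and $\varphi_{j-1}-\varphi_j$ has integral zero in $x_j$.
Take for $F_j$ its compactly supported primitive in $x_j$.
\end{proof}

\begin{lemma}\label{whitney}
For all $\gamma,\theta\in\bR$, distributions $f$, and sequences $a$,
\begin{gather}
\|Ea\|_{H^\gamma_{p,\theta}}\le N|a|_\theta,\qquad\|DEa\|_{H^\gamma_{p,\theta}}\le N|\nabla a|_{\theta-p},\label{E}\\
|Rf|_\theta\le N\|f\|_{H^\gamma_{p,\theta}},\qquad|\nabla Rf|_{\theta-p}\le N\|Df\|_{H^\gamma_{p,\theta}},\label{R}\\
\|f-ERf\|_{H^\gamma_{p,\theta-p}}\le N\|Df\|_{H^{\gamma-1}_{p,\theta}},\label{poincare}
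\end{gather}
where $N=N(n,p,\theta,\gamma)$.
\end{lemma}

\begin{proof}
Let $\{\varphi_Q\}$ be a bounded family.
Proposition \ref{basic} (1) and (2), with an integer $m\ge\max\{\gamma,0\}$, give $\|\sum_Qa_Q\varphi_Q\|_{H^\gamma_{p,\theta}}\le N|a|_\theta$.
This includes the first inequality in \eqref{E}.
The second follows in the same way, since $DEa=\sum_{Q'\sim Q}(a_{Q'}-a_Q)D\phi_{Q'}$ on $Q$.

Apply the first estimate with $(-\gamma,p',\theta')$ in place of $(\gamma,p,\theta)$.
By duality,
\begin{equation}\label{dual}
\Big(\sum_Q\ell_Q^\theta\,|\ell_Q^{-n}(f,\varphi_Q)|^p\Big)^{1/p}\le N\|f\|_{H^\gamma_{p,\theta}}.
\end{equation}
This gives the first inequality in \eqref{R}.
For $Q\sim Q'$, let $\eta_{QQ'}=\eta_{Q'Q}$ be the copy of $\eta$ with integral one, scaled by $\min\{\ell_Q,\ell_{Q'}\}/8$ and centered at a point of $Q\cap Q'$.
It is supported in $Q^*\cap(Q')^*$.
By Lemma \ref{div}, $\eta_Q-\eta_{QQ'}=\ell_Q^{1-n}\dv\Phi_{QQ'}$, where the components of the $\Phi_{QQ'}$ form at most $12^nn$ bounded families.
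Therefore
\[
|f_Q-f_{Q'}|\le\ell_Q^{1-n}|(Df,\Phi_{QQ'})|+\ell_{Q'}^{1-n}|(Df,\Phi_{Q'Q})|,
\]
and \eqref{dual} applied to $Df$ completes the proof of \eqref{R}.

Let $v=f-ERf$, and fix an integer $m\ge0$ with $-m\le\gamma-1$.
Given $\varphi\in C_0^\infty(\Omega)$, use Lemma \ref{div} to write $\phi_Q\varphi-\eta_Q\int\phi_Q\varphi\,dx=\dv F_Q$.
Only finitely many of these functions are non-zero, and
\[
(v,\varphi)=-\Big(Df,\sum_QF_Q\Big),\qquad\Big\|\sum_QF_Q\Big\|_{H^m_{p',\theta'}}\le N\|\varphi\|_{H^m_{p',\theta'+p'}}.
\]
The dual of $H^m_{p',\theta'+p'}$ is $H^{-m}_{p,\theta-p}$, so $\|v\|_{H^{-m}_{p,\theta-p}}\le N\|Df\|_{H^{\gamma-1}_{p,\theta}}$.
By \eqref{E} and \eqref{R}, $\|Dv\|_{H^{\gamma-1}_{p,\theta}}$ has the same bound.
Choose an integer $j$ with $\gamma-j\le-m$.
Starting from $v\in H^{\gamma-j}_{p,\theta-p}$ and applying Proposition \ref{basic} (3) $j$ times, we obtain \eqref{poincare}.
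\end{proof}

In particular, $R:\widetilde H^\gamma_{p,\theta}\to\sD$ and $E:\sD\to\widetilde H^\gamma_{p,\theta}$ are bounded, and
\begin{equation}\label{zero}
f\in H^\gamma_{p,\theta-p}\iff|Rf|_{\theta-p}<\infty\qquad\text{for }f\in\widetilde H^\gamma_{p,\theta}.
\end{equation}
Since $R$ and $E$ commute with $\partial_t$, applying Lemma \ref{whitney} at each time gives the following.

\begin{lemma}\label{parabolic}
For a sequence $a(t)$ of locally absolutely continuous functions on $I$, let
\[
\|a\|_*=\big\|\,\|a\|_\sD+|a'|_{\theta+p}\big\|_{L_{q,w}}.
\]
Then $\|Ru\|_*\le N\|u\|_{\tH^\gamma_{p,\theta}}$ and $\|Ea\|_{\tH^\gamma_{p,\theta}}\le N\|a\|_*$.
A function $u\in\tH^\gamma_{p,\theta}$ belongs to $\oH^\gamma_{p,\theta}$ if and only if $|Ru|_{\theta-p}\in L_{q,w}$.
\end{lemma}

Let $\cM$ be the uncentered maximal operator in $t$, acting on functions extended by zero outside $I$.
We use the weighted Fefferman--Stein inequality \cite{AJ}:
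\begin{equation}\label{FS}
\Big\|\Big(\sum_k(\cM f_k)^p\Big)^{1/p}\Big\|_{L_{q,w}}\le N(p,q,[w]_{A_q})\Big\|\Big(\sum_k|f_k|^p\Big)^{1/p}\Big\|_{L_{q,w}}.
\end{equation}

\section{Trace operator}\label{trace}

Fix a boundary system.
For a function $g$ on $\Gamma$ and a sequence $a$, let $e(g,a)$ be the sequence
\[
e_Q(g,a)=\|g-a_Q\|_{L_p(\omega_Q)},
\]
where the norm is taken over $\Gamma\cup\{\dagger\}$.

\begin{definition}
The system is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] If $A\subset\Gamma$ is measurable and $\sum_{k\ge0}\nu_k(A)<\infty$, then $\nu(A)=0$.
\item[(A2)] There is $K_1$ such that for every $a\in\sD$ some measurable $g$ on $\Gamma$ satisfies $|e(g,a)|_{\theta-p}\le K_1\|a\|_\sD$.
\end{enumerate}
\end{definition}

If $|e(g_i,a)|_{\theta-p}<\infty$ for $i=1,2$, then $\sum_k\int|g_1-g_2|^p\,d\nu_k<\infty$.
Applying (A1) to the sets $\{|g_1-g_2|>\varepsilon\}$, we get $g_1=g_2$ $\nu$-a.e.
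So, for an admissible system and $a\in\sD$, there is exactly one $g$ with $|e(g,a)|_{\theta-p}<\infty$.
We denote it by $\tr a$.
It depends linearly on $a$.

\begin{proposition}\label{T}
For an admissible system, $\cT u(t)=\tr Ru(t)$ defines a bounded operator $\cT:\tH^\gamma_{p,\theta}\to\bB$ with kernel $\oH^\gamma_{p,\theta}$.
\end{proposition}

We first treat a fixed time.

\begin{lemma}\label{T0}
For an admissible system, $\tr:\sD\to\cB$ is bounded.
Moreover, $\tr a=0$ if and only if $|a|_{\theta-p}<\infty$, and then $|a|_{\theta-p}\le K_1\|a\|_\sD$.
\end{lemma}

\begin{proof}
Let $g=\tr a$ and $e=e(g,a)$.
We have $\|g\|_{L_p(\omega_Q)}\le e_Q+|a_Q|$, and $\ell_Q^\theta\le\ell_Q^{\theta-p}$ for $\ell_Q\le1$.
Hence $\|g\|_{L_p(\nu)}\le|e|_{\theta-p}+|a|_\theta$.
For $Q\sim Q'$,
\[
\Big(\iint|g(\xi)-g(\xi')|^p\,\omega_Q(d\xi)\,\omega_{Q'}(d\xi')\Big)^{1/p}\le e_Q+e_{Q'}+(\nabla a)_Q.
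\]
Summing over $Q\sim Q'$, we get $\|g\|_\cB\le N\|a\|_\sD$.
The other assertions follow from $e_Q(0,a)=|a_Q|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{T}]
Let $a=Ru$ and $g=\cT u$.
By Lemmas \ref{parabolic} and \ref{T0}, $\|g\|_{L_{q,w}(\cB)}\le N\|u\|_{\tH^\gamma_{p,\theta}}$, and $g=0$ exactly when $|a|_{\theta-p}\in L_{q,w}$, that is, when $u\in\oH^\gamma_{p,\theta}$.
It remains to estimate $[g]$.
For $k\ge0$ put
\[
\alpha_k(t)^p=\sum_{Q\in\cW_k}\ell_Q^{\theta-p}e_Q(g(t),a(t))^p,\qquad\beta_k(t)^p=\sum_{Q\in\cW_k}\ell_Q^{\theta+p}|a_Q'(t)|^p.
\]
For each $Q$,
\[
\|g(t)-g(t-h)\|_{L_p(\omega_Q)}\le e_Q(g(t),a(t))+e_Q(g(t-h),a(t-h))+\int_{t-h}^t|a_Q'|\,dr.
\]
By Minkowski's inequality, for $0<h\le4^{-k}$,
\[
\|g(t)-g(t-h)\|_{L_p(\nu_k)}\le\alpha_k(t)+\alpha_k(t-h)+4^k\int_{t-4^{-k}}^t\beta_k\,dr.
\]
The average of the right side over $h\in(0,4^{-k})$ is at most $(\alpha_k+\cM\alpha_k+\cM\beta_k)(t)$.
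Also $\sum_k\alpha_k^p\le K_1^p\|a\|_\sD^p$ and $\sum_k\beta_k^p\le|a'|^p_{\theta+p}$.
Thus \eqref{FS} gives $\|[g]\|_{L_{q,w}}\le N\|a\|_*\le N\|u\|_{\tH^\gamma_{p,\theta}}$.
\end{proof}

\section{Extension operator}\label{exten}

For $g\in\cB$, let $\bar g$ be the sequence $\bar g_Q=\int g\,d\omega_Q$.
Fix $\psi\in C_0^\infty(0,1)$ with integral one.
For $g\in\bB$ define
\begin{equation}\label{Sdef}
\cS g=Ea,\qquad a_Q(t)=\int_0^1\psi(h)\,\bar g_Q(t-\ell_Q^2h)\,dh.
\end{equation}
This formula does not involve $\gamma,q,w$, and $\cS g(t)$ uses only the values of $g$ before time $t$.

\begin{proposition}\label{S}
For every boundary system, $\cS:\bB\to\tH^\gamma_{p,\theta}$ is bounded, and
\begin{equation}\label{close}
|a(t)-\bar g(t)|_{\theta-p}+|a'(t)|_{\theta+p}\le N[g](t).
\end{equation}
If the system is admissible, then $\cT\cS g=g$.
\end{proposition}

\begin{lemma}\label{S0}
For every boundary system and $g\in\cB$,
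\[
\|\bar g\|_\sD+|e(g,\bar g)|_{\theta-p}\le N\|g\|_\cB.
\]
In particular, $\tr\bar g=g$ if the system is admissible.
\end{lemma}

\begin{proof}
By Jensen's inequality, $|\bar g_Q|^p\le\int|g|^p\,d\omega_Q$ and
\[
|\bar g_Q-\bar g_{Q'}|^p\le e_Q(g,\bar g_{Q'})^p\le\iint|g(\xi)-g(\xi')|^p\,\omega_Q(d\xi)\,\omega_{Q'}(d\xi'),
\]
where the middle term means $\|g-\bar g_{Q'}\|^p_{L_p(\omega_Q)}$.
Sum these with the weights $\ell_Q^\theta$ and $\ell_Q^{\theta-p}$, respectively, recalling that $Q\sim Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{S}]
The functions $a_Q$ are smooth, and $a_Q=\bar g_Q=0$ if $\ell_Q>1$.
Since $\int\psi=1$ and $\int\psi'=0$,
\[
|a_Q(t)-\bar g_Q(t)|+\ell_Q^2|a_Q'(t)|\le N\ell_Q^{-2}\int_0^{\ell_Q^2}\|g(t)-g(t-h)\|_{L_p(\omega_Q)}\,dh.
\]
Minkowski's inequality on each $\cW_k$ gives \eqref{close}.
By \eqref{small} and Lemma \ref{S0},
\[
\|a(t)\|_\sD+|e(g(t),a(t))|_{\theta-p}\le N\|g(t)\|_\cB+N[g](t).
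\]
Hence $\|a\|_*\le N\|g\|_\bB$, and $\cS$ is bounded by Lemma \ref{parabolic}.
For an admissible system, the last display also shows that $\tr a(t)=g(t)$ for a.e.\ $t$.
As $R\cS g=a$, this means $\cT\cS g=g$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We begin with the necessity of the isoperimetric inequality.

\begin{lemma}\label{nec}
Condition {\rm(b)} of Theorem \ref{main} follows from \eqref{hardy}.
It also holds if, for one non-zero $\zeta\in C_0^\infty(I)$,
\begin{equation}\label{apriori}
\|u\|_{\bH^\gamma_{p,\theta-p}}\le N\|u\|_{\tH^\gamma_{p,\theta}}\quad\text{for all }u=\zeta(t)f(x),\ f\in C_0^\infty(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $a$ be the indicator of a finite family $\cF$ of cubes of side at most $r_0\le1$, and take $f=Ea\in C_0^\infty(\Omega)$.
Since $Rf=a$, either hypothesis gives, by Lemma \ref{whitney} and \eqref{small},
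\[
|a|_{\theta-p}\le N\big(|a|_\theta+|\nabla a|_{\theta-p}\big)\le Nr_0|a|_{\theta-p}+N|\nabla a|_{\theta-p},
\]
with $N$ independent of $r_0$.
Choose $r_0$ so that $Nr_0\le1/2$.
The sequence $\nabla a$ takes the values $0$ and $1$, and it is non-zero only on neighbors of cubes in $\partial\cF$.
This proves \eqref{iso}.
\end{proof}

In the next two lemmas we assume (b) and write
\[
\cW'=\{Q:\ell_Q\le r_0\},\qquad m_Q=\ell_Q^{\theta-p}.
\]

\begin{lemma}\label{flow}
There are numbers $P(Q,Q')\ge0$ for $Q\in\cW'$ and $Q'\in\cW$, vanishing unless $Q'\sim Q$, with $\sum_{Q'}P(Q,Q')=1$, and weights $\mu_Q\in[m_Q,12^nKm_Q]$, such that
\begin{equation}\label{contract}
\sum_{Q\in\cW'}\mu_QP(Q,Q')\le\kappa\,\mu_{Q'}\quad\text{for all }Q'\in\cW',\qquad\kappa=1-(12^nK)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cE=\{(Q,Q'):Q\in\cW',\ Q'\sim Q,\ Q'\ne Q\}$.
On the space of finitely supported functions $F$ on $\cE$, consider the sublinear functional
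\[
\Theta(F)=K\sum_{(Q,Q')\in\cE}m_QF(Q,Q')_+.
\]
For a sequence $a$ supported in a finite subset of $\cW'$, put $da(Q,Q')=a_Q-a_{Q'}$.
Apply \eqref{iso} to $\cF=\{Q:a_Q>\lambda\}$ and integrate over $\lambda>0$.
This gives
\[
\sum_Qm_Qa_Q\le\sum_Qm_Q(a_Q)_+\le\Theta(d(a_+))\le\Theta(da).
\]
Using this for $\pm a$, we see that $da\mapsto\sum_Qm_Qa_Q$ is a well-defined linear functional on a subspace, dominated by $\Theta$.
By the Hahn--Banach theorem, it extends to a linear functional $F\mapsto\sum_\cE\varphi F$ dominated by $\Theta$.
Testing with plus and minus the indicator of one pair gives $0\le\varphi(Q,Q')\le Km_Q$.
Set $\varphi=0$ outside $\cE$.
Taking for $a$ the indicator of one cube $Q\in\cW'$, we find
\[
\sum_{Q'\in\cW}\varphi(Q,Q')-\sum_{Q''\in\cW'}\varphi(Q'',Q)=m_Q.
\]
Let $\mu_Q$ be the first sum, and let $P(Q,Q')=\varphi(Q,Q')/\mu_Q$.
Then $m_Q\le\mu_Q\le12^nKm_Q$, and the left side of \eqref{contract} equals $\mu_{Q'}-m_{Q'}\le\kappa\mu_{Q'}$.
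\end{proof}

Let $(X_j)_{j\ge0}$ be the Markov chain with transition probabilities $P$, stopped at the first time $\tau$ at which it leaves $\cW'$.
We write $\bE_Q$ for the expectation when $X_0=Q$.
Define $X\in\Gamma_\Omega\cup\{\dagger\}$ by
\[
X=(X_0,X_1,\dots)\quad\text{if }\tau=\infty\text{ and }\sum_j\ell_{X_j}<\infty,\qquad X=\dagger\quad\text{otherwise}.
\]
For $Q\in\cW'$, let $\omega_Q$ be the law of $X$ when $X_0=Q$.
For the other cubes, let $\omega_Q=\delta_\dagger$.

\begin{lemma}\label{adm}
This boundary system is admissible.
For $a\in\sD$, we have $\tr a(\xi)=\lim_ja_{Q_j}$ for $\nu$-a.e.\ chain $\xi=(Q_j)$.
\end{lemma}

\begin{proof}
Let $A\subset\Gamma_\Omega$ be measurable.
Since $A$ is shift invariant, the Markov property gives $\omega_Q(A)=\sum_{Q'\in\cW'}P(Q,Q')\omega_{Q'}(A)$ for $Q\in\cW'$.
By \eqref{contract},
\[
\sum_{Q\in\cW'}\mu_Q\omega_Q(A)\le\kappa\sum_{Q\in\cW'}\mu_Q\omega_Q(A).
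\]
So this sum is zero if it is finite.
As $\mu_Q\simeq m_Q$, this proves (A1).

Let $a\in\sD$, and put $G_Q=(\nabla a)_Q+4r_0^{-1}\ell_Q|a_Q|$.
Then $|G|_{\theta-p}\le N\|a\|_\sD$.
Iterating \eqref{contract}, we have
\[
\sum_{Q\in\cW'}\mu_Q\,\bE_Q\big[G_{X_j}^p1_{j<\tau}\big]\le\kappa^j\sum_{Q\in\cW'}\mu_QG_Q^p.
\]
By Minkowski's inequality, $V=\sum_{j<\tau}G_{X_j}$ therefore satisfies
\begin{equation}\label{V}
\Big(\sum_{Q\in\cW'}\mu_Q\,\bE_QV^p\Big)^{1/p}\le\frac N{1-\kappa^{1/p}}\|a\|_\sD.
\end{equation}
In particular, $V<\infty$ almost surely.

Put $Y_j=a_{X_j}1_{j<\tau}$.
Then $|Y_{j+1}-Y_j|\le G_{X_j}1_{j<\tau}$.
This is clear unless $\tau=j+1$, and in that case it follows from $\ell_{X_j}>r_0/4$.
Hence $Y_j$ converges almost surely to a limit $Y$ with $|Y-a_{X_0}|\le V$.
If $\tau<\infty$, then $Y=0$.
If $\tau=\infty$ and $\sum_j\ell_{X_j}=\infty$, then again $Y=0$, because $\sum_j\ell_{X_j}|a_{X_j}|\le V<\infty$.

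Define $g(\xi)=\lim_ja_{Q_j}$ for the chains on which this limit exists and is finite, and $g(\xi)=0$ for the others.
This function is measurable on $\Gamma_\Omega$.
We have shown that the limit exists $\nu$-a.e., and that $Y=g(X)$ almost surely.
Thus $e_Q(g,a)^p\le\bE_QV^p$ for $Q\in\cW'$.
For $Q\notin\cW'$, we have $\ell_Q^{\theta-p}e_Q(g,a)^p\le r_0^{-p}\ell_Q^\theta|a_Q|^p$.
Together with \eqref{V}, this proves (A2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{nec} shows that (a) implies (b).
If (b) holds, then Lemma \ref{adm} and Propositions \ref{T} and \ref{S} give (d), together with the statements about $\omega_Q$, $\cS$, and the norms.
Clearly (d) implies (c).
If (c) holds, then $\oH^\gamma_{p,\theta}$ is closed in $\tH^\gamma_{p,\theta}$.
It is also complete in the sum of the norms of $\fH^\gamma_{p,\theta}$ and $\tH^\gamma_{p,\theta}$.
By the open mapping theorem,
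\begin{equation}\label{closed}
\|u\|_{\fH^\gamma_{p,\theta}}\le N\|u\|_{\tH^\gamma_{p,\theta}}\quad\text{for all }u\in\oH^\gamma_{p,\theta},
\end{equation}
and Lemma \ref{nec} gives (b).

Next we show that (b) implies (a).
For $f\in C_0^\infty(\Omega)$, the sequence $Rf$ has finite support.
So $|Rf|_{\theta-p}\le K_1\|Rf\|_\sD$ by Lemmas \ref{adm} and \ref{T0}.
Writing $f=(f-ERf)+ERf$ and using Lemma \ref{whitney}, we obtain \eqref{hardy}.

Finally, assume the density hypothesis.
Given $a\in\sD$, choose $f_i\in C(\overline\Omega)\cap\widetilde H^1_{p,\theta}$ converging to $Ea$ in $\widetilde H^1_{p,\theta}$.
Then $f_i\circ\pi=\tr Rf_i\to\tr a$ in $\cB$, and a subsequence converges $\nu$-a.e.
Let $g$ be the limit of this subsequence of $(f_i)$ at the points of $\partial\Omega$ where it converges, and let $g=0$ elsewhere.
Then $g$ is Borel and $\tr a=g\circ\pi$.
Hence the image of the system under $\pi$, with $\pi(\dagger)=\dagger$, satisfies (A2).
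It inherits (A1) by taking preimages.
Propositions \ref{T} and \ref{S} therefore apply to it.
\end{proof}

\section{Proof of Theorem \ref{regular}}\label{proofreg}

In this section $\partial\Omega$ is $d$-regular, $d<\theta<d+p$, and $\theta-p=d-\sfs p$.
By a covering argument, the upper regularity bound extends to radii up to any fixed constant.
We first note that, for $\xi\in\partial\Omega$ and $r,\varepsilon\in(0,1]$,
\begin{equation}\label{count}
\int_{\Omega\cap B_r(\xi)\cap\{\rho\le\varepsilon r\}}\rho^{\theta-n}\,dx\le N\varepsilon^{\theta-d}r^\theta.
\end{equation}
Indeed, a cube $Q\in\cW_k$ meeting the region of integration has $2^{-k}\le\varepsilon r$.
Let $\xi_Q$ be a boundary point nearest to $x_Q$.
For fixed $k$, the sets $\Delta_{2^{-k}}(\xi_Q)$ have bounded overlap and lie in $\Delta_{Nr}(\xi)$.
So there are at most $N(2^kr)^d$ such cubes, each contributing at most $N2^{-k\theta}$.
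Summing over $k$ gives \eqref{count}.
It follows that $C_0^\infty(\overline{I\times\Omega})\subset\tH^\gamma_{p,\theta}$, and that $\sum\ell_Q^\theta$ is finite when taken over the cubes meeting a bounded set.

Suppose that (C) holds, and fix an integer $j_0$ with $2^{-j_0}\le\delta/(5\sqrt n)$.
For $\xi\in\partial\Omega$ and $k\ge0$, the cube containing the point given by (C) with $r=2^{-k}$ satisfies
\[
2^{-k-j_0}\le\ell_Q\le2^{-k},\qquad|x_Q-\xi|\le2^{1-k}.
\]
Let $Q_k(\xi)$ be the first cube with these two properties in a fixed enumeration of $\cW$.
This is a Borel function of $\xi$.
We define a boundary system on $\Gamma=\partial\Omega$ by
\begin{equation}\label{surface}
\omega_Q=\frac{\sigma|_{\Delta_Q}}{\sigma(\Delta_Q)},\qquad\Delta_Q=\partial\Omega\cap B_{2^{j_0+2}\ell_Q}(x_Q),\qquad\ell_Q\le1.
\end{equation}
Then $\sigma(\Delta_Q)\simeq\ell_Q^d$ and $\Delta_{2^{-k}}(\xi)\subset\Delta_{Q_k(\xi)}$.
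For each $k$, the sets $\Delta_Q$ with $Q\in\cW_k$ have bounded overlap.
Hence
\begin{equation}\label{nuk}
\nu_k\le N2^{k\sfs p}\sigma,\qquad2^{k\sfs p}\sigma\le N\sum_{j=k}^{k+j_0}\nu_j\qquad(k\ge0).
\end{equation}

\begin{lemma}\label{norms}
Under {\rm(C)}, the system \eqref{surface} has $\cB=W^\sfs_p$ and $\bB=\bW^\sfs$, with equivalent norms.
Moreover, $|\nabla_\Lambda\bar g|_{\theta-p}\le N(\Lambda)\|g\|_{W^\sfs_p}$ for every $\Lambda\ge1$.
\end{lemma}

\begin{proof}
Since $\sfs<1$, \eqref{nuk} gives $\nu\simeq\sigma$.
Define $J_\Lambda$ like $J$, with $\approx_\Lambda$ in place of $\sim$.
Then $J\le J_\Lambda$ for $\Lambda\ge4\sqrt n$.
The part of $J_\Lambda$ in which both cubes have side at most $1$ has a density with respect to $\sigma\otimes\sigma$.
For $\xi\ne\xi'$, this density is at most
\[
N\sum_{k\ge0,\ |\xi-\xi'|\le N2^{-k}}2^{k(d+\sfs p)}\le N|\xi-\xi'|^{-d-\sfs p}1_{|\xi-\xi'|\le N}.
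\]
The region $1\le|\xi-\xi'|\le N$ and the remaining pairs of cubes contribute at most $N\|g\|^p_{L_p(\sigma)}$.
Thus $\iint|g(\xi)-g(\xi')|^p\,dJ_\Lambda\le N\|g\|^p_{W^\sfs_p}$.
This gives $\|g\|_\cB\le N\|g\|_{W^\sfs_p}$ and, by Jensen's inequality, the bound for $\nabla_\Lambda\bar g$.
Conversely, if $2^{-k-1}\le|\xi-\xi'|<2^{-k}$, then both points lie in $\Delta_{Q_k(\xi)}$.
So the density of $J$ at $(\xi,\xi')$ is at least $N^{-1}|\xi-\xi'|^{-d-\sfs p}$, and $\cB=W^\sfs_p$.

The first inequality in \eqref{nuk} gives $\|g\|_\bB\le N\|g\|_{\bW^\sfs}$.
By the second, for $i\ge j_0$,
\begin{multline*}
2^{i\sfs}4^i\int_0^{4^{-i}}\|g(t)-g(t-h)\|_{L_p(\sigma)}\,dh\\
\le N\sum_{j=i-j_0}^i4^j\int_0^{4^{-j}}\|g(t)-g(t-h)\|_{L_p(\nu_j)}\,dh.
\end{multline*}
For $i<j_0$, the left side is at most $N\cM(\|g\|_{L_p(\sigma)})(t)$ for a.e.\ $t$.
This proves the opposite inequality.
\end{proof}

By Lemma \ref{whitney} and the identity $REa=a$, condition (P) is equivalent to
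\begin{equation}\label{Pseq}
|\nabla_\Lambda a|_{\theta-p}\le N(\Lambda)\|a\|_\sD\quad\text{for all }a\in\sD\text{ and }\Lambda\ge1.
\end{equation}

\begin{lemma}\label{admreg}
Under {\rm(C)} and {\rm(P)}, the system \eqref{surface} is admissible, and $\tr a(\xi)=\lim_ka_{Q_k(\xi)}$ for $\sigma$-a.e.\ $\xi$.
\end{lemma}

\begin{proof}
Property (A1) follows from \eqref{nuk} and $\sfs>0$.
Choose $\Lambda$ so large that $Q_{k+1}(\xi)\approx_\Lambda Q_k(\xi)$, and that $Q\approx_\Lambda Q_k(\xi)$ whenever $Q\in\cW_k$ and $\xi\in\Delta_Q$.
For $a\in\sD$, put $G=\nabla_\Lambda a$ and $v_k(\xi)=a_{Q_k(\xi)}$.
Since $\xi\in\Delta_{Q_k(\xi)}$, we have $\|v_0\|_{L_p(\sigma)}\le N|a|_\theta$ and
\[
2^{k\sfs p}\|v_{k+1}-v_k\|^p_{L_p(\sigma)}\le N\sum_{j=k}^{k+j_0}\sum_{Q\in\cW_j}\ell_Q^{\theta-p}G_Q^p.
\]
Thus $v_k$ converges in $L_p(\sigma)$ and a.e.\ to a function $g$.
We have
\[
2^{k\sfs}\|g-v_k\|_{L_p(\sigma)}\le\sum_{j\ge k}2^{-(j-k)\sfs}\,2^{j\sfs}\|v_{j+1}-v_j\|_{L_p(\sigma)}.
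\]
By Young's inequality, the $\ell_p$ norm in $k$ of the left side is at most $N|G|_{\theta-p}$.
For $Q\in\cW_k$ with $k\ge0$, we have $e_Q(g,a)\le\|g-v_k\|_{L_p(\omega_Q)}+G_Q$.
For $\ell_Q>1$, we have $e_Q(g,a)=|a_Q|$.
By \eqref{nuk} and \eqref{Pseq},
\[
|e(g,a)|_{\theta-p}\le N|G|_{\theta-p}+|a|_\theta\le N\|a\|_\sD,
\]
which is (A2).
\end{proof}

In particular, $\tr Rf=f|_{\partial\Omega}$ for $f\in C(\overline\Omega)\cap\widetilde H^\gamma_{p,\theta}$.

\begin{lemma}\label{dense}
Under {\rm(C)} and {\rm(P)}, $C_0^\infty(\overline{I\times\Omega})$ is dense in $\tH^\gamma_{p,\theta}$.
\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(\bR^n)$ equal $1$ near the origin, and put $\chi_m=\chi(\cdot/m)$ for $m\ge1$.
On the support of $\chi_m$ we have $\rho\le Nm$.
By Proposition \ref{basic} (5), $\chi_m$ and $mD\chi_m$ are uniformly bounded multipliers on each $H^\gamma_{p,\theta}$.
By Proposition \ref{basic} (1), it follows that $\chi_mf\to f$ in $\widetilde H^\gamma_{p,\theta}$ and $\chi_mu\to u$ in $\tH^\gamma_{p,\theta}$.

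\emph{Step 1.}
If $v\in\widetilde H^\gamma_{p,\theta}$ and $\tr Rv=0$, then $v$ is in the closure of $C_0^\infty(\Omega)$ in $\widetilde H^\gamma_{p,\theta}$.
Indeed, $v\in H^\gamma_{p,\theta-p}$ by Lemma \ref{T0} and \eqref{zero}.
Take $v_i\in C_0^\infty(\Omega)$ converging to $v$ in that space.
By Proposition \ref{basic} (3), (5), and (6), $\chi_mv_i\to\chi_mv$ in $\widetilde H^\gamma_{p,\theta}$ for each $m$.

\emph{Step 2.}
We show that $C_0^\infty(\bR^n)$ is dense in $\widetilde H^\gamma_{p,\theta}$.
Restrictions of such functions are dense in $W^\sfs_p$.
For $d>0$ this holds because $W^\sfs_p$ is the trace of $B^{\sfs+(n-d)/p}_{p,p}(\bR^n)$ \cite[Chapter V]{JW}.
For $d=0$ it follows by multiplying by $\chi_m$, since $\partial\Omega$ is then locally finite.
Given $f\in\widetilde H^\gamma_{p,\theta}$, choose $f_i\in C_0^\infty(\bR^n)$ such that $g_i=\tr R(f-f_i)\to0$ in $W^\sfs_p$.
By Lemma \ref{S0}, $E\bar g_i\to0$ in $\widetilde H^\gamma_{p,\theta}$, and $f-f_i-E\bar g_i$ has zero trace.
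Step 1 now gives the claim.

\emph{Step 3.}
Let $u\in\tH^\gamma_{p,\theta}$.
We may assume that $u$ has bounded support in $x$.
Then $u\in\bH^{\gamma-2}_{p,\theta+p}$, so we may also cut $u$ off for large $|t|$.
The mollifications $\int\psi(h)u(t-\varepsilon h)\,dh$ converge to $u$ in $\tH^\gamma_{p,\theta}$ as $\varepsilon\to0$.
This follows from the Lebesgue differentiation theorem and domination by the maximal function.
Each mollification is the restriction to $I$ of an element of $C_0^\infty(\bR;\widetilde H^\gamma_{p,\theta})$.
By Step 2, such an element is a limit in $C^1(\bR;\widetilde H^\gamma_{p,\theta})$ of finite sums $\sum_i\zeta_i(t)f_i(x)$, with $f_i\in C_0^\infty(\bR^n)$ and smooth $\zeta_i$ supported in a fixed compact set.
Multiply these sums by a fixed $\chi_m$ equal to $1$ near the spatial support of $u$.
By Proposition \ref{basic} (6), they then converge in $\tH^\gamma_{p,\theta}$.
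\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
If (a) holds, then (b) and the last assertions follow from Lemmas \ref{norms}--\ref{dense} and Propositions \ref{T} and \ref{S}.
Now assume (b), and fix a non-zero $\zeta\in C_0^\infty(I)$.

We first prove (C).
If $d=0$, then $\Omega$ is an interval or the complement of a set with boundedly many points in each unit ball, and (C) is clear.
Let $d>0$.
Choose $L\ge2$ such that $\sigma(\Delta_{Lr}(\xi)\setminus\Delta_r(\xi))\ge r^d$ for $\xi\in\partial\Omega$ and $r\le1/(2L)$.
For such $\xi$ and $r$, take $f\in C_0^\infty(B_r(\xi))$ with $f=1$ on $B_{r/2}(\xi)$ and $|D^\alpha f|\le N_\alpha r^{-|\alpha|}$.
Integrating over $\Delta_{r/2}(\xi)\times(\Delta_{Lr}(\xi)\setminus\Delta_r(\xi))$ shows that $\|f\|^p_{W^\sfs_p}\ge N^{-1}r^{\theta-p}$.
Since $\rho\le r$ on $B_r(\xi)$, the boundedness of $\cT$ on $\zeta(t)f(x)$ gives
\[
r^{\theta-p}\le Nr^{-p}\int_{\Omega\cap B_r(\xi)}\rho^{\theta-n}\,dx.
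\]
By \eqref{count}, the supremum of $\rho$ over $\Omega\cap B_r(\xi)$ is at least $N^{-1}r$.
This is (C) for $r\le1/(2L)$, and hence for $r\le1$.

We may now use the system \eqref{surface}, Lemma \ref{norms}, and the estimates of Proposition \ref{S}, which do not require admissibility.
Let $u\in C_0^\infty(\overline{I\times\Omega})$ and $g=u|_{I\times\partial\Omega}$, and let $a$ be given by \eqref{Sdef}.
Since $u$ is Lipschitz continuous, $|u(t)_Q-a_Q(t)|\le N(u)\ell_Q$.
This difference vanishes unless $t$ lies in a bounded set and $Q$ meets a bounded set.
Hence $|Ru-a|_{\theta-p}\in L_{q,w}$, and $u-\cS g\in\oH^\gamma_{p,\theta}$ by Lemma \ref{parabolic}.
The kernel of $\cT$ is closed, so \eqref{closed} holds.
Thus
\[
\big\||Ru-a|_{\theta-p}\big\|_{L_{q,w}}\le N\|u-\cS g\|_{\tH^\gamma_{p,\theta}}\le N\|u\|_{\tH^\gamma_{p,\theta}},
\]
with $N$ independent of $u$.
Write $Ru=(Ru-a)+(a-\bar g)+\bar g$.
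Using \eqref{close} and Lemma \ref{norms} for the last two terms, we obtain
\[
\big\||\nabla_\Lambda Ru|_{\theta-p}\big\|_{L_{q,w}}\le N(\Lambda)\|u\|_{\tH^\gamma_{p,\theta}}.
\]
By density and Fatou's lemma, this holds for all $u\in\tH^\gamma_{p,\theta}$.
Taking $u=\zeta(t)Eb$ and using \eqref{small}, we get \eqref{Pseq} for sequences $b\in\sD$ that vanish on cubes of side larger than $1$.
A sequence $b$ supported on those larger cubes satisfies $|\nabla b|_{\theta-p}+|\nabla_\Lambda b|_{\theta-p}\le N|b|_\theta$.
Splitting a general sequence into these two parts proves (P).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Let $\xi\in\partial\Omega$, and let $r$ be small.
Join a point of $\Omega\cap B_{r/4}(\xi)$ to a point of $\Omega\setminus B_r(\xi)$ by a curve as in the definition of a uniform domain.
A point $z$ of the curve with $|z-\xi|=r/2$ has $\rho(z)\ge r/(4N)$, which gives (C).
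If $Q\approx_\Lambda Q'$, the curve joining $x_Q$ and $x_{Q'}$ has length at most $N\ell_Q$, and $\rho\simeq\ell_Q$ along it.
So the cubes that it meets satisfy $Q''\approx_{\Lambda'}Q$ for some $\Lambda'$ independent of $Q$ and $Q'$.
Hence $(\nabla_\Lambda a)_Q\le\sum_{Q''\approx_{\Lambda'}Q}(\nabla a)_{Q''}$, and \eqref{Pseq} follows.

(2) Here $\widetilde H^1_{p,n}=W^1_p(\Omega)$.
Let $\Omega$ be an extension domain.
Then $|\Omega\cap B_r(\xi)|\ge N^{-1}r^n$ for $\xi\in\partial\Omega$ and $r\le1$ by \cite{HKT}, and \eqref{count} gives (C).
Let $F\in W^1_p(\bR^n)$ extend $f$, and let $M$ be the maximal operator on $\bR^n$.
For $Q\approx_\Lambda Q'$, the Poincar\'e inequality on a ball containing both cubes gives $|f_Q-f_{Q'}|\le N\ell_Q\inf_QM|DF|$.
The boundedness of $M$ on $L_p$ then gives (P).

Conversely, assume (C) and (P).
By \cite[Chapter VII]{JW}, the trace of $W^1_p(\bR^n)$ on $\partial\Omega$ is $W^\sfs_p$, with a bounded linear right inverse.
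This trace of $F$ equals $\tr R(F|_\Omega)$, since both are continuous in $F$ and they agree on $C_0^\infty(\bR^n)$.
Given $f\in W^1_p(\Omega)$, let $F$ be the extension of $\tr Rf$ from \cite{JW}.
By Step 1 in the proof of Lemma \ref{dense}, $f-F|_\Omega$ lies in the closure of $C_0^\infty(\Omega)$ in $W^1_p(\Omega)$.
Adding its zero extension to $F$, we obtain a bounded extension of $f$.
\end{proof}

\section{Boundary value problems}\label{app}

Let $\Omega$ be bounded and $T>0$.
A left subscript $0$ denotes the subspace of functions that vanish for $t<0$.
For the solution spaces, this expresses the zero initial condition.
We consider a bounded linear operator
\[
L:{}_0\tH^\gamma_{p,\theta}\to{}_0\bH^{\gamma-2}_{p,\theta+p}.
\]
By Proposition \ref{basic} (3), examples are $Lu=u_t-\Delta u$ for any $\gamma$, and $Lu=u_t-D_i(a^{ij}D_ju)$ with bounded measurable $a^{ij}$ for $\gamma=1$.

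\begin{theorem}\label{bvp}
Suppose that, for every $f\in{}_0\bH^{\gamma-2}_{p,\theta+p}$, the equation $Lu=f$ has a unique solution in ${}_0\fH^\gamma_{p,\theta}$.
Then the conditions of Theorem \ref{main} hold.
For every such $f$ and every $g\in{}_0\bB$, the problem
\[
Lu=f,\qquad\cT u=g
\]
has a unique solution $u\in{}_0\tH^\gamma_{p,\theta}$, and
\[
\|u\|_{\tH^\gamma_{p,\theta}}\simeq\|f\|_{\bH^{\gamma-2}_{p,\theta+p}}+\|g\|_\bB.
\]
Under the hypotheses and condition {\rm(a)} of Theorem \ref{regular}, the same is true with $\bW^\sfs$ in place of $\bB$.
\end{theorem}

\begin{proof}
Since $\Omega$ is bounded, $\fH^\gamma_{p,\theta}$ embeds in $\tH^\gamma_{p,\theta}$.
By the open mapping theorem, for $v\in{}_0\fH^\gamma_{p,\theta}$,
\begin{equation}\label{est}
\|v\|_{\fH^\gamma_{p,\theta}}\le N\|Lv\|_{\bH^{\gamma-2}_{p,\theta+p}}\le N\|v\|_{\tH^\gamma_{p,\theta}}.
\end{equation}
So \eqref{apriori} holds with $\zeta\in C_0^\infty(0,T)$, and Theorem \ref{main} applies by Lemma \ref{nec}.
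For $g\in{}_0\bB$ we have $\cS g\in{}_0\tH^\gamma_{p,\theta}$.
Let $v\in{}_0\fH^\gamma_{p,\theta}$ solve $Lv=f-L\cS g$.
Then $u=v+\cS g$ is a solution.
The estimate follows from \eqref{est} and the boundedness of $L$, $\cS$, and $\cT$.
The difference of two solutions has zero trace, so it lies in ${}_0\fH^\gamma_{p,\theta}$ and vanishes.
For the last assertion, use the operators of Theorem \ref{regular} in the same argument.
\end{proof}

\begin{corollary}
Let $Lu=u_t-\Delta u$, $q=p$, $w=1$, and $T<\infty$.
The conclusions of Theorem \ref{bvp} hold in each of the following cases.
\begin{enumerate}
\item $\Omega$ is a bounded $C^1$ domain, $n-1<\theta<n-1+p$, and $\gamma\in\bR$.
\item $\Omega$ is a bounded domain with $\int_\Omega f^2\rho^{-2}\,dx\le N\int_\Omega|Df|^2\,dx$ for all $f\in C_0^\infty(\Omega)$, $\theta=n-2+p$, and $\gamma\in\bZ$.
\end{enumerate}
\end{corollary}

\begin{proof}
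The unique solvability of the heat equation in ${}_0\fH^\gamma_{p,\theta}$ is \cite[Theorem 2.10]{KK} in the first case.
In the second, it is the main theorem stated in \cite[Section 1.2]{Se}, with the superharmonic weight there equal to $1$.
\end{proof}

\begin{remark}
In the first case the boundary data lie in $W_p^{\sfs/2,\sfs}$, and the lower bound on the regularity index in \cite[Remark 7.6]{KKW} is no longer needed.
By Remark \ref{examples}, the second case includes every bounded simply connected planar domain.
For the von Koch snowflake, with $d=\log4/\log3$ and $p>d$, Corollary \ref{cor} identifies the boundary data as the functions in $W_p^{\sfs/2,\sfs}(I\times\partial\Omega)$, $\sfs=d/p$, that vanish for $t<0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AJ} K.~F. Andersen and R.~T. John, Weighted inequalities for vector-valued maximal functions and singular integrals, \emph{Studia Math.} 69 (1980/81), 19--31.

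\bibitem{BMP} A.~Barton, S.~Mayboroda, and A.~Pacati, The Dirichlet problem with boundary data of fractional smoothness in domains with Ahlfors regular boundary, arXiv:2610.07225.

\bibitem{BS} I.~Benjamini and O.~Schramm, Every graph with a positive Cheeger constant contains a tree with a positive Cheeger constant, \emph{Geom. Funct. Anal.} 7 (1997), 403--419.

\bibitem{BW} J.~Block and S.~Weinberger, Aperiodic tilings, positive scalar curvature, and amenability of spaces, \emph{J. Amer. Math. Soc.} 5 (1992), 907--918.

\bibitem{BP} M.~Bourdon and H.~Pajot, Cohomologie $\ell_p$ et espaces de Besov, \emph{J. Reine Angew. Math.} 558 (2003), 85--108.

\bibitem{DKP} U.~Das, M.~Keller, and Y.~Pinchover, The space of Hardy-weights for quasilinear operators on discrete graphs, arXiv:2407.02116.

\bibitem{DFM} G.~David, J.~Feneuil, and S.~Mayboroda, Elliptic theory for sets with higher co-dimensional boundaries, \emph{Mem. Amer. Math. Soc.} 274 (2021), no.~1346.

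\bibitem{DR} R.~Denk and F.~B. Roodenburg, Trace theory for parabolic boundary value problems with rough boundary conditions, arXiv:2512.15382.

\bibitem{Do} J.~L. Doob, Boundary properties of functions with finite Dirichlet integrals, \emph{Ann. Inst. Fourier} 12 (1962), 573--621.

\bibitem{Go} A.~Gournay, Boundary values, random walks and $\ell^p$-cohomology in degree one, arXiv:1303.4091.

\bibitem{HKT} P.~Haj{\l}asz, P.~Koskela, and H.~Tuominen, Sobolev embeddings, extensions and measure density condition, \emph{J. Funct. Anal.} 254 (2008), 1217--1234.

\bibitem{JW} A.~Jonsson and H.~Wallin, Function spaces on subsets of $\bR^n$, \emph{Math. Rep.} 2 (1984), no.~1.

\bibitem{Ki07} D.~Kim, Trace theorems for Sobolev--Slobodeckij spaces with or without weights, \emph{J. Funct. Spaces Appl.} 5 (2007), 243--268.

\bibitem{KKW} D.~Kim, K.-H. Kim, and K.~Woo, Trace theorem and non-zero boundary value problem for parabolic equations in weighted Sobolev spaces, arXiv:2105.05131.

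\bibitem{Ki14} K.-H. Kim, A weighted Sobolev space theory of parabolic stochastic PDEs on non-smooth domains, \emph{J. Theoret. Probab.} 27 (2014), 107--136.

\bibitem{KK} K.-H. Kim and N.~V. Krylov, On the Sobolev space theory of parabolic and elliptic equations in $C^1$ domains, \emph{SIAM J. Math. Anal.} 36 (2004), 618--642.

\bibitem{KSW} P.~Koskela, T.~Soto, and Z.~Wang, Traces of weighted function spaces: dyadic norms and Whitney extensions, arXiv:1708.04902.

\bibitem{Kr} N.~V. Krylov, Weighted Sobolev spaces and Laplace's equation and the heat equations in a half space, \emph{Comm. Partial Differential Equations} 24 (1999), 1611--1653.

\bibitem{Le} J.~Lehrb\"ack, Weighted Hardy inequalities beyond Lipschitz domains, \emph{Proc. Amer. Math. Soc.} 142 (2014), 1705--1715.

\bibitem{Lw} J.~L. Lewis, Approximation of Sobolev functions in Jordan domains, \emph{Ark. Mat.} 25 (1987), 255--264.

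\bibitem{Li} N.~Lindemulder, Maximal regularity with weights for parabolic problems with inhomogeneous boundary conditions, \emph{J. Evol. Equ.} 20 (2020), 59--108.

\bibitem{LV} N.~Lindemulder and M.~Veraar, The heat equation with rough boundary conditions and holomorphic functional calculus, \emph{J. Differential Equations} 269 (2020), 5832--5899.

\bibitem{Lo} S.~V. Lototsky, Sobolev spaces with weights in domains and boundary value problems for degenerate elliptic equations, \emph{Methods Appl. Anal.} 7 (2000), 195--204.

\bibitem{Ma} L.~Mal\'y, Trace and extension theorems for Sobolev-type functions in metric spaces, arXiv:1704.06344.

\bibitem{Se} J.~Seo, Sobolev space theory for Poisson's and the heat equations in non-smooth domains via superharmonic functions and Hardy's inequality, arXiv:2304.10451.

\bibitem{Sh} P.~Shvartsman, On the boundary values of Sobolev $W^1_p$-functions, \emph{Adv. Math.} 225 (2010), 2162--2221.

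\bibitem{St} E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
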